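\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thry}{Theorem}[section]
\newtheorem{pr}[thry]{Proposition}
\newtheorem{lm}[thry]{Lemma}
\theoremstyle{remark}
\newtheorem{re}[thry]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\bT}{\overline{\mathcal T}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\grmod}{\operatorname{mod}_{\Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
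\newcommand{\End}{\operatorname{End}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\Dsg}{D^{\mathrm{gr}}_{\mathrm{sg}}}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\title[Graded tilting on the zero fibre of a potential]
{Graded tilting on the zero fibre of a potential and a short proof
of the Okonek-Teleman theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $s$ be a regular section of a globally generated vector bundle $E^\vee$
on a smooth projective variety. Let $\Lambda$ be the endomorphism algebra of
a tilting bundle on $E$ which is pulled back from the base. Okonek and Teleman
proved that $D^b(\coh Z(s))\simeq\Dsg(\Lambda/s\Lambda)$. We give a short direct
proof, in which the equivalence is an explicit cohomology functor. The proof
does not assume the Isik-Shipman theorem, and it uses no factorization
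categories, dg algebras or Koszul duality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

A tilting bundle identifies the derived category of a variety with the derived
category of an algebra. Many projective varieties, Calabi-Yau varieties among
them, have no such bundle. Okonek and Teleman \cite{OT} found a substitute for
the zero locus $Z(s)$ of a regular section $s$ of a bundle $E^\vee\to B$: they
tilt on the total space $E$, where $s$ defines a potential $s^\vee:E\to\C$.

With $\Lambda$ the resulting graded algebra, their proof of
\cite[Theorem 2.14]{OT} passes through three categories of factorizations:
\begin{multline*}
D^b(\coh Z(s))\simeq D(\coh_{\C^*}E,\mathrm{id}_{\C^*},s^\vee)
\simeq D(\grmod\Lambda,\tw1,s)\\
\simeq K(\operatorname{proj}_\Z\Lambda,\tw1,s)\simeq\Dsg(\Lambda/s\Lambda).
\end{multline*}
The first equivalence is the Isik-Shipman theorem. It was proved by linear
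Koszul duality for sheaves of dg algebras in \cite{Is}, and by means of
factorization categories in \cite{Sh}, \cite{Hi1}. The second and the third
need a graded tilting theorem on $E$, the finiteness of the global dimension of
$\Lambda$, and the resolutions of \cite{BDFIK}. The fourth extends a theorem of
Orlov \cite{Or2} to non-connected algebras. Hirano \cite{Hi2} later generalized
the second equivalence to reductive groups, again within the theory of
factorization categories.

We show that all four steps can be bypassed by working with graded modules on
the zero fibre of $s^\vee$.

\subsection{Results}\label{results}

Let $B$ be a smooth complex projective variety, $H$ a finite dimensional vector
space, and $\pi:E\to B$ a subbundle of $B\times H^\vee$ of rank
$r\geq1$.\footnote{The condition $r\geq1$ is implicit in \cite{OT}, where $s$ is
a non-zero-divisor of $\Lambda$.} Write $\cE$ for its sheaf of sections. The
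hypotheses are those of \cite{OT}:
\begin{enumerate}[({A}1)]
\item $\cT_0$ is a vector bundle which classically generates $D^b(\coh B)$, and
$\cT=\pi^*\cT_0$ is tilting. In particular $\Ext^i_E(\cT,\cT)=0$ for $i>0$.
\item $s\in H^0(B,\cE^\vee)$ is a regular section, i.e. its Koszul complex
resolves the structure sheaf of the zero scheme $Z=Z(s)$.
\end{enumerate}
The scheme $Z$ may be singular or non-reduced. Put $\Lambda=\End_E(\cT)$. We
prove (Theorem \ref{main}) that
$$
\cF\longmapsto\bigoplus_{m\geq0}
R\Gamma(Z,\cT_0^\vee\otimes S^m\cE^\vee\otimes\cF)
$$
is an equivalence $D^b(\coh Z)\to\Dsg(\Lambda/s\Lambda)$. The argument has three
steps.
\begin{enumerate}[(i)]
\item The restriction of $\cT$ to the zero fibre $Z(s^\vee)$ is again tilting,
with algebra $\Lambda/s\Lambda$ (Proposition \ref{tilt}).
\item Pulling back from $Z$ to $E|_Z\subset Z(s^\vee)$ is fully faithful, and
remains so modulo perfect complexes (Propositions \ref{ff} and \ref{ffq}).
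\item Modulo perfect complexes one can remove the lowest weight of any graded
complex on $Z(s^\vee)$. After finitely many removals it is generated in a single
weight, and then its cohomology sheaves come from $Z$ (Proposition \ref{gen}).
\end{enumerate}
Steps (ii) and (iii) replace the Isik-Shipman theorem, and reprove it for a
projective base (Remark \ref{isik}). We use no result of \cite{OT}. Besides basic
homological algebra, the inputs are Serre's finiteness and vanishing theorems
and the exactness of Koszul complexes.

\subsection{Example}

Take $B=\mathbb P^{N-1}$, $\cE^\vee=\bigoplus_{i=1}^r\cO(d_i)$ with $d_i>0$, and
$\cT_0=\bigoplus_{a=0}^{N-1}\cO(a)$, as in \cite{OT}. Then $Z$ is a complete
intersection, and the equivalence sends $\cF$ to
$$
\bigoplus_{a=0}^{N-1}\ \bigoplus_{k_1,\dots,k_r\geq0}
R\Gamma\big(Z,\cF(k_1d_1+\dots+k_rd_r-a)\big),
$$
graded by $k_1+\dots+k_r$.

\subsection{Acknowledgments}

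The theorem is due to Okonek and Teleman, and the proof below combines several
known ideas. Restricting an equivalence to the fibre of a potential is the theme
of Baranovsky-Pecharich \cite{BP}. The proof of Proposition \ref{tilt} is a
graded form of the one in Toda-Uehara \cite[Lemma 3.3]{TU}. The functor in (ii)
is the usual one of Kn\"orrer periodicity \cite{Sh}, \cite{Hi1}. Orlov proved the
projectivized analogue of Proposition \ref{ff} in \cite[Proposition 2.2]{Or1},
and the periodicity \eqref{period} also appears there. Lemma \ref{tate} is an
instance of the resolution of Tate \cite{Ta} and Shamash \cite{Sha}.

Separating the perfect complexes according to the sign of their weights is an
idea of Orlov \cite{Or2}. Burke and Stevenson \cite{BS} extended his theory, with
its local cohomology and Gorenstein duality, and used it to describe the derived
category of an affine complete intersection. This is the closest precedent we
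know for (ii) and (iii). Step (iii) is also an elementary relative of the window
arguments of Segal \cite{Se} and Halpern-Leistner \cite{HL}.

\section{Graded tilting on the zero fibre}

\subsection{The Landau-Ginzburg model as a sheaf of graded algebras}

We keep the notation and the assumptions of section \ref{results}. Unadorned
tensor products are taken over $\cO_B$. Put
$$
\cS=\bigoplus_{m\geq0}S^m\cE^\vee,\qquad \cA=\cS/s\cS .
$$
Locally $\cS=\cO_B[y_1,\dots,y_r]$ and $s=\sum s_iy_i$, where $s_1,\dots,s_r$
generate the ideal of $Z$. Since $s$ is regular and $r\geq1$, it is a
non-zero-divisor of $\cS$, so we have an exact sequence
\begin{equation}\label{div}
0\to\cS\tw{-1}\xrightarrow{\ s\ }\cS\to\cA\to0 .
\end{equation}
Here $\cM\tw k_m=\cM_{m+k}$. We call the internal degree the \emph{weight}, and
morphisms preserve it.

Coherent graded modules over $\cS$ and $\cA$ are the same as $\C^*$-equivariant
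coherent sheaves on $E$ and on $Z(s^\vee)$ respectively. Their weights are
bounded below, and their weight components are coherent on $B$. We write
$$
\cD=D^b(\coh_\Z\cA).
$$
As usual, $D^b$ and $D^-$ of coherent objects are regarded as full subcategories
of the derived category of quasi-coherent ones.

We need three standard formulas. For $\cF\in\coh B$, the exact functor
$-\otimes\cS$ has the exact right adjoint $\cM\mapsto\cM_0$, so
\begin{equation}\label{adjS}
\Ext^n_\cS(\cF\otimes\cS,\cM)=\Ext^n_B(\cF,\cM_0).
\end{equation}
If $C$ is a bounded above complex of locally free graded $\cA$-modules of finite
rank and $\cM$ is a graded $\cA$-module, then
\begin{equation}\label{adjA}
R\Hom_\cA(C,\cM)=R\Gamma\big(B,\sHom_\cA(C,\cM)_0\big).
\end{equation}
Finally, restriction of scalars from $\cA$ to $\cS$ has the right adjoint
$R\sHom_\cS(\cA,-)$. For $\cN$ locally free over $\cS$, the resolution
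\eqref{div} gives $R\sHom_\cS(\cA,\cN\tw{-1})=(\cN/s\cN)[-1]$. Hence
\begin{equation}\label{rees}
\Ext^n_\cA(\cM,\cN/s\cN)=\Ext^{n+1}_\cS(\cM,\cN\tw{-1}).
\end{equation}

\subsection{Restricting the tilting bundle}

Put $\bT=\cT_0\otimes\cA$ and $A=\Lambda/s\Lambda$. Let $\grmod A$ be the
category of finitely generated graded right $A$-modules. By definition,
$\Dsg(A)$ is the quotient of $D^b(\grmod A)$ by the perfect complexes, that is,
by the thick subcategory generated by the modules $A\tw k$, $k\in\Z$.

\begin{pr}\label{tilt}
The algebra $A$ is Noetherian, and $\Psi=R\Gamma(B,\cT_0^\vee\otimes-)$ is an
equivalence $\cD\to D^b(\grmod A)$ which sends $\bT\tw k$ to $A\tw k$.
\end{pr}

\begin{proof}
By (A1) the sheaf $\sEnd(\cT_0)\otimes\cS$ has sections $\Lambda$ and no higher
cohomology. Tensoring \eqref{div} with $\sEnd(\cT_0)$ shows that
$\sEnd(\cT_0)\otimes\cA$ has sections $A$ and no higher cohomology. Thus $\Psi$
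takes values in complexes of graded right $A$-modules, and
$\Psi(\bT\tw k)=A\tw k$.

Since $Z(s^\vee)$ is projective over $H^\vee$, the cohomology of a coherent
$\cA$-module is finite over $S^\bullet H$. It vanishes in degrees above
$d=\dim B$. So $A$ is Noetherian, and we get a functor
$\Psi:D^-(\coh_\Z\cA)\to D^-(\grmod A)$ with left adjoint
$\Theta=-\otimes^L_A\bT$.

The unit $N\to\Psi\Theta N$ is an isomorphism for $N=A\tw k$, hence for bounded
complexes of finitely generated free modules. Any $N$ receives a map from such a
complex with cone in arbitrarily negative degrees, and $\Psi\Theta$ raises the
top degree by at most $d$. So the unit is always an isomorphism, and $\Psi$
annihilates the cone of the counit. But $\Psi\cM=0$ implies $\cM=0$. Indeed, each
$\cM_k\in D^-(\coh B)$ is then right orthogonal to $\cT_0$, hence to all line
bundles, hence zero by Serre's theorems. Therefore $\Psi$ is an equivalence
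between the categories $D^-$.

Clearly $\Psi$ preserves boundedness. Conversely, suppose that $\Psi\cM$ is
bounded. The complex $\Psi(\tau_{\leq m}\cM)$ lies in degrees $\leq m+d$, so for
$m\ll0$ it has no non-zero map to $\Psi\cM$. Hence the canonical map
$\tau_{\leq m}\cM\to\cM$ is zero, and $\cH^j(\cM)=0$ for $j\leq m$.
\end{proof}

Let $\cP\subset\cD$ be the thick subcategory generated by the objects $\bT\tw k$,
$k\in\Z$. By Proposition \ref{tilt}, $\Psi$ induces an equivalence
\begin{equation}\label{quot}
\cD/\cP\simeq\Dsg(A).
\end{equation}
Since $\cT_0$ classically generates $D^b(\coh B)$, we also have
\begin{equation}\label{inP}
\cF\otimes^L\cA\tw k\in\cP\qquad\text{for all }\cF\in D^b(\coh B),\ k\in\Z.
\end{equation}

\subsection{Embedding the derived category of the zero locus}

For $\cF\in\coh B$, the module $\cF\otimes\cS=\cF[y_1,\dots,y_r]$ is annihilated
by $s=\sum s_iy_i$ if and only if every $s_i$ annihilates $\cF$. In other words,
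\begin{equation}\label{key}
\cF\otimes\cS\text{ is an $\cA$-module}\iff\cF\text{ is an $\cO_Z$-module}.
\end{equation}
So $\Phi(\cF)=\cF\otimes\cS$ defines an exact functor $\coh Z\to\coh_\Z\cA$, and
hence a functor $\Phi:D^b(\coh Z)\to\cD$.

Let $K=\ext^\bullet\cE\otimes\cS$, with differential $\partial$ the contraction
with $s$. By (A2) it is a resolution of $\Phi(\cO_Z)$. Let $y$ be the identity
tensor in $\cE\otimes\cE^\vee\subset\cE\otimes\cS$, and put $h=y\wedge-$. This
operator raises weights by one, and
$$
\partial y=s,\qquad h^2=0,\qquad \partial h+h\partial=s.
$$
In particular $\partial$ and $h$ anticommute on
$\overline K=K/sK=\ext^\bullet\cE\otimes\cA$.

\begin{lm}\label{tate}
The $\cA$-module $\Phi(\cO_Z)$ has the locally free resolution
$$
C_n=\bigoplus_{\substack{p+2k=n\\ p,\,k\geq0}}\ext^p\cE\otimes\cA\tw{-k}
$$
with differential $\partial+h$. Here $\partial$ maps the summand $(p,k)$ to
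$(p-1,k)$, and $h$ maps it to $(p+1,k-1)$, being zero for $k=0$.
\end{lm}

\begin{proof}
Multiplication by $s$ is zero on $H_0(K)=\Phi(\cO_Z)$. So the homology sequence
of $0\to K\tw{-1}\xrightarrow{s}K\to\overline K\to0$ gives
$$
H_0(\overline K)=\Phi(\cO_Z),\qquad
H_1(\overline K)\simeq\Phi(\cO_Z)\tw{-1},\qquad
H_q(\overline K)=0\ \text{ for }q\geq2.
$$
The connecting isomorphism sends $[y]$ to $1$, because $\partial y=s$. Thus $h$
induces an isomorphism $H_0(\overline K)\tw{-1}\to H_1(\overline K)$. Filter $C$
by $k$. In the spectral sequence, this isomorphism cancels $H_0$ of the $k$-th
copy of $\overline K$ against $H_1$ of the $(k-1)$-th copy, for every $k\geq1$.
Only $H_0$ of the $0$-th copy remains.
\end{proof}

\begin{pr}\label{ff}
The functor $\Phi:D^b(\coh Z)\to\cD$ is fully faithful.
\end{pr}

\begin{proof}
Fix $\cG\in\coh Z$. The complex $\sHom_\cA(C,\Phi\cG)_0$ has the terms
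$\ext^p\cE^\vee\otimes S^k\cE^\vee\otimes\cG$. The operator $\partial$ induces
zero on it, since the $s_i$ annihilate $\cG$, and $h$ induces the Koszul
differential. So it is the direct sum, over $m=p+k\geq0$, of shifts of the
complexes
$$
\big(\ext^m\cE^\vee\to\ext^{m-1}\cE^\vee\otimes\cE^\vee\to\dots\to
S^m\cE^\vee\big)\otimes\cG .
$$
For $m>0$ the complex of vector bundles in parentheses is exact, hence locally
split. What is left is $\cG$, in degree $0$. For a line bundle $\cL$ on $B$,
formula \eqref{adjA} applied to $\cL\otimes C$ now gives
\begin{equation}\label{line}
\Ext^n_\cA(\Phi(\cL|_Z),\Phi\cG)\simeq H^n(Z,\cL^\vee\otimes\cG)
=\Ext^n_Z(\cL|_Z,\cG).
\end{equation}

It suffices to prove that the maps
$\Ext^n_Z(\cF,\cG)\to\Ext^n_\cA(\Phi\cF,\Phi\cG)$ are bijective for all sheaves
$\cF$, because sheaves generate $D^b(\coh Z)$. For $n=0$ this holds by
\eqref{adjS}. Choose $\cL^\vee$ so ample that there is an exact sequence
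$$
0\to\cF'\to(\cL|_Z)^{\oplus N}\to\cF\to0
$$
and that the groups \eqref{line} vanish for all $n>0$. On both sides, the $n$-th
$\Ext$ of $\cF$ is then the cokernel of the map between the $(n-1)$-th $\Ext$
groups of the other two terms. The claim follows by induction on $n$.
\end{proof}

\subsection{Passing to the singularity category}

We recall Verdier's lemma (\cite[Lemma 9.1.5]{Ne} and its dual). If $\mathcal Q$
is a thick subcategory of a triangulated category $\mathcal C$, then
$\Hom_{\mathcal C}(X,Y)\to\Hom_{\mathcal C/\mathcal Q}(X,Y)$ is bijective whenever
$\Hom(\mathcal Q,Y)=0$ or $\Hom(X,\mathcal Q)=0$.

\begin{pr}\label{ffq}
The functor $\Phi:D^b(\coh Z)\to\cD/\cP$ is fully faithful.
\end{pr}

\begin{proof}
Let $\cM$ be a graded $\cA$-module with no negative weights, and let
$\cF\in\coh Z$. By \eqref{adjA}, respectively by \eqref{rees} and \eqref{adjS}, we
have for all $n$
\begin{align}
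\Ext^n_\cA(\bT\tw k,\cM)&=H^n(B,\cT_0^\vee\otimes\cM_{-k})=0
&&\text{for }k>0,\label{o1}\\
\Ext^n_\cA(\Phi\cF,\bT\tw k)&=\Ext^{n+1}_B(\cF,\cT_0\otimes\cS_{k-1})=0
&&\text{for }k\leq0.\label{o2}
\end{align}
We form $\cD/\cP$ in two stages. Let $\cD'$ be the quotient of $\cD$ by the thick
subcategory generated by the $\bT\tw k$ with $k>0$. By \eqref{o1} and Verdier's
lemma, morphisms into shifts of modules with no negative weights are the same in
$\cD$ and in $\cD'$. This applies to $\Phi\cG$ for $\cG\in\coh Z$, and to
$\bT\tw k$ for $k\leq0$. Hence $\Phi$ is fully faithful as a functor to $\cD'$,
and the vanishing \eqref{o2} still holds in $\cD'$.

Now $\cD/\cP$ is the quotient of $\cD'$ by the thick subcategory generated by the
$\bT\tw k$ with $k\leq0$. By \eqref{o2} and Verdier's lemma, this second quotient
does not change morphisms out of $\Phi\cF$.
\end{proof}

\subsection{The tilting description of the zero locus}

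For $\cM\in D^b(\coh_\Z\cS)$, and in particular for $\cM\in\cD$, put
$$
W(\cM)=\{k\in\Z\mid(\cM\otimes^L_\cS\cO_B)_k\neq0\},
$$
where $\cO_B=\cS/\cS_{>0}$. This set is finite, because $\cM\otimes^L_\cS\cO_B$
has bounded cohomology which is coherent over $\cO_B$. The Koszul resolution of
$\cO_B$ shows that $(\cM\otimes^L_\cS\cO_B)_k$ is the total complex of
$$
\ext^r\cE^\vee\otimes\cM_{k-r}\to\dots\to\cE^\vee\otimes\cM_{k-1}\to\cM_k .
$$
We will use the following properties.
\begin{enumerate}[(W1)]
\item If $\cM\neq0$, then $W(\cM)\neq\emptyset$, and $\min W(\cM)$ is the least
$a$ such that $\cM_a$ is not acyclic. This is read off from the complex above.
\item The set $W$ of the cone of a map $\cM'\to\cM$ is contained in
$W(\cM')\cup W(\cM)$.
\item For $\cF\in D^b(\coh B)$ one has $W(\cF\otimes\cS\tw{-a})\subset\{a\}$.
Hence $W(\cF\otimes^L\cA\tw{-a})\subset\{a,a+1\}$, by \eqref{div}.
\end{enumerate}

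\begin{pr}\label{gen}
The objects $\Phi\cF$, $\cF\in\coh Z$, generate $\cD/\cP$ under shifts and cones.
\end{pr}

\begin{proof}
Let $\cM\in\cD$ with $W(\cM)\subset[a,b]$, and suppose that $a<b$. Let $\cM'$ be
the cone of the multiplication map
$$
\cM_a\otimes^L\cA\tw{-a}\to\cM .
$$
By (W1) this map is a quasi-isomorphism in weights $\leq a$. So (W1)--(W3) give
$W(\cM')\subset[a+1,b]$, while \eqref{inP} gives $\cM'\simeq\cM$ in $\cD/\cP$.
Repeating this step, we may assume that $W(\cM)\subset\{b\}$.

Now consider the map of complexes of $\cS$-modules
$\cM_b\otimes\cS\tw{-b}\to\cM$. Its cone has $W\subset\{b\}$ and is acyclic in
weight $b$, so it is zero by (W1). Therefore
$$
\cH^j(\cM)\simeq\cH^j(\cM_b)\otimes\cS\tw{-b}\qquad\text{for all }j.
$$
The left hand side is an $\cA$-module, so $\cH^j(\cM_b)\in\coh Z$ by \eqref{key}.
Thus $\cM$ is an iterated cone of shifts of modules $\Phi\cF\tw{-b}$ with
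$\cF\in\coh Z$.

It remains to remove the twist. The object $\cF\otimes^L\cA$ lies in $\cP$. By
\eqref{div}, which is a flat resolution of $\cA$ over $\cO_B$, its only cohomology
sheaves are $\Phi\cF\tw{-1}$ in degree $-1$ and $\Phi\cF$ in degree $0$. Its
truncation triangle gives
\begin{equation}\label{period}
\Phi\cF\simeq\Phi\cF\tw{-1}[2]\qquad\text{in }\cD/\cP .
\end{equation}
Since twisting preserves $\cP$, it follows that
$\Phi\cF\tw{-b}\simeq\Phi\cF[-2b]$ in $\cD/\cP$ for every $b\in\Z$.
\end{proof}

We can now prove the theorem of Okonek and Teleman.

\begin{thry}\label{main}
Let $B$ be a smooth complex projective variety, and let $\pi:E\to B$ be a
subbundle of positive rank of a trivial bundle $B\times H^\vee$. Let $\cT_0$ be a
vector bundle which classically generates $D^b(\coh B)$ and whose pull-back
$\cT=\pi^*\cT_0$ is tilting, and put $\Lambda=\End_E(\cT)$. For every regular
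section $s$ of $E^\vee$, the functor
$$
D^b(\coh Z(s))\longrightarrow\Dsg(\Lambda/s\Lambda),\qquad
\cF\longmapsto\bigoplus_{m\geq0}
R\Gamma\big(Z(s),\cT_0^\vee\otimes S^m\cE^\vee\otimes\cF\big)
$$
is an equivalence of triangulated categories.
\end{thry}

\begin{proof}
The functor is $\Psi\circ\Phi$. By Proposition \ref{ffq},
$\Phi:D^b(\coh Z)\to\cD/\cP$ is fully faithful, so its essential image is closed
under shifts and cones. By Proposition \ref{gen} this image is all of $\cD/\cP$.
Composing with \eqref{quot} completes the proof.
\end{proof}

\begin{re}\label{isik}
The category $\cP$ consists of all perfect complexes in $\cD$. Indeed, let $\cM$
be a locally free graded $\cA$-module of finite rank. Resolve it by finite sums of
modules $\cF\otimes\cA\tw k$, with $\cF$ a vector bundle on $B$. Since
$\Ext^{d+1}_\cA(\cM,-)=0$ on modules by \eqref{adjA}, $\cM$ is a direct summand of
the part of this resolution in degrees $[-d,0]$, which lies in $\cP$.

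So $\cD/\cP=\Dsg(Z(s^\vee))$, and \eqref{quot} is the equivalence
$\Dsg(Z(s^\vee))\simeq\Dsg(\Lambda/s\Lambda)$ of \cite{OT}. Propositions
\ref{ff}--\ref{gen} use only that $\cT_0$ is a locally free classical generator,
and every smooth projective variety has one. They therefore prove the
Isik-Shipman equivalence $D^b(\coh Z(s))\simeq\Dsg(Z(s^\vee))$ over any such base.
\end{re}

\end{document}
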